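\documentclass{amsart}
\usepackage{amsmath,amssymb}

\title{Spatial embeddings of graphs and graph limits in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cF}{\mathcal F}
\newcommand{\cD}{\mathcal D}
\newcommand{\ed}{\operatorname{ed}}
\newcommand{\Rad}{\operatorname{Rad}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\begin{abstract}
Suppose that vertices are placed at random in $\R^k$, and that two vertices are linked with a probability that decreases with their distance. Neither the distribution of the vertices nor the link function is known. We study how such graphs can be recognized when the positions are hidden.

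We define a graph parameter $\Delta_k^*$, which vanishes exactly on $k$-dimensional geometric graphs, and a parameter $\Delta_k$, which gives the cut distance from a graph limit to the spatial models. We prove that, for every graphon $w$, the value of $\Delta_k^*$ on a $w$-random graph with $n$ vertices differs from $\Delta_k(w)$ by $O(k^{3/2}n^{-1/2}\log^2n)$ in expectation. The exponent $1/2$ is best possible in every dimension, although the model itself cannot be estimated at a rate better than $n^{-4/(k-1)}$. For sparse random graphs we determine the recognition threshold up to a factor depending only on $k$. The upper bound extends to all semialgebraic latent spaces, and to the edit distance from a graph to the geometric graphs.
\end{abstract}

\maketitle

\section{Introduction}

Draw $n$ points independently from a probability distribution on $\R^k$, and link each pair $a,b$ independently with probability $g(|a-b|)$, where $g$ is nonincreasing. This is the latent distance model of Hoff, Raftery and Handcock \cite{HRH}, in nonparametric form. When $g$ takes only the values $0$ and $1$, the result is a random geometric graph. Now erase the points and keep the graph. Can we tell whether the graph is consistent with a model of this kind, and, if it is not, how far off it is?

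Chuangpishit, Ghandehari, Hurshman, Janssen and Kalyaniwalla \cite{CGHJK} formulated this question in terms of graph limits and studied it on the line. They introduced a parameter $\Gamma^*$ which vanishes exactly on unit interval graphs, and proved that it converges along every convergent graph sequence. Ghandehari and Janssen \cite{GJ} showed that the limit is zero exactly when the sequence converges to a diagonally increasing (or \emph{Robinson}) graphon. See also \cite{GM}, and \cite{JLS} for a test under regularity assumptions. All these results depend on the order of the line. Yet, as \cite{CGHJK} points out, most spatial models of real networks have dimension at least two.

Here we treat every dimension. Let $\Delta_k(w)$ be the cut distance from a graphon $w$ to the latent distance models in $\R^k$. Let $\Delta_k^*(G)$ be the smallest error, in cut norm, with which such a model can be fitted to the graph $G$. Our main result (Theorem \ref{thm:main}) is that, for \emph{every} graphon $w$,
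\begin{equation}\label{eq:intro}
\E\,\bigl|\Delta_k^*(G(n,w))-\Delta_k(w)\bigr|\le C\,\frac{k^{3/2}\log^2(2n)}{\sqrt n},
\end{equation}
where $C$ is an absolute constant. No smoothness, density or identifiability assumption is made. No test can distinguish $\Delta_k(w)=0$ from $\Delta_k(w)\ge c_k/\sqrt n$ reliably (Proposition \ref{prop:lower}), so for each $k$ the bound is optimal up to the logarithmic factor. For sparse graphs, with link probabilities $\rho w$ and $1/n\le\rho\le\log^{-4}(2n)$, the upper and lower bounds match: the recognition threshold has order $(\rho n)^{-1/2}$.

The point of \eqref{eq:intro} is that the exponent does not depend on the dimension. Continuity alone would give an error of order $1/\sqrt{\log n}$, which is the worst-case cut distance between a graphon and its sample \cite{KV}. Even when $w$ is known to be a spatial model, estimating it within $\epsilon$ requires $\epsilon^{-\Omega(k)}$ vertices (Proposition \ref{prop:curse}). In contrast, $k^3\epsilon^{-2}$ vertices, up to logarithms, suffice to determine within $\epsilon$ how well the best spatial model fits.

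The rate $n^{-1/2}\log^2n$ holds for every semialgebraic latent space, including spheres, hyperbolic spaces and inner product models, and also for the linear embeddings of \cite{CGHJK}. It also holds for the edit distance from an arbitrary graph to the $k$-dimensional geometric graphs (Corollary \ref{cor:edit}). Our results concern the number of vertices needed, not the running time: deciding whether $\Delta_2^*(G)=0$ is NP-hard \cite{BK}.

The closest earlier work is in property testing. Semialgebraic graphs have regularity partitions of polynomial size \cite{FPS}. Gishboliner and Shapira \cite{GS} proved that semialgebraic graph classes can be tested on samples of size polynomial in $1/\epsilon$, and Carenini and Seth \cite{CS} recently showed that testers can be turned into estimators of edit distance with polynomial loss. The exponents obtained in this way depend on the class. A second line of work concerns the optimum of a dense constraint satisfaction problem on a random sample \cite{GGR,AFKK,BCCFM}. For the maximum cut and for fixed alphabets, the optimal sample size $\epsilon^{-2}$ was obtained recently \cite{BeK,BW}. Our Lemma \ref{lem:onelabel} is a statement of this type, and we claim no novelty for it. Those theorems do not give \eqref{eq:intro}. Our alphabet $\R^k$ is infinite, and no discretization can be fixed in advance, since the link function and the scales of the point set are arbitrary. Moreover, the cut distance is a minimum of maxima, not the optimum of a single sum. Finally, work on detecting or reconstructing geometry, such as \cite{BDER,HJM}, either compares two specified models or assumes that a spatial model holds.

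The difficult half of \eqref{eq:intro} says that a good embedding of the sample implies a good embedding of $w$. We replace the sample by the population in many small batches, and place each batch by a minimax argument. Placing vertices in batches goes back to \cite{GGR,MS}. The loss is governed by one class of functions. We bound its entropy by combining Maurey's method of random approximation with a count of the combinatorial types of arrangements of spheres.

Section \ref{sec:prelim} collects the results that we use. Sections \ref{sec:graphs} and \ref{sec:graphons} define the parameters for graphs and for graph limits. Section \ref{sec:transfer} contains the replacement argument, and Section \ref{sec:complexity} the geometric counting. In Section \ref{sec:main} we prove the main theorem, derive its consequences and show that it is sharp.

\section{Preliminaries: graph limits and random averages}\label{sec:prelim}

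We follow \cite{Lov} for graph limits. The set $\mathcal W_0$ of \emph{graphons} consists of the symmetric measurable functions $w:[0,1]^2\to[0,1]$. The cut norms of a bounded function $U$ and of an $n\times n$ matrix $A$ are
\[
\|U\|_\Box=\sup_{S,T\subseteq[0,1]}\Bigl|\int_{S\times T}U\Bigr|,\qquad
\|A\|_\Box=\frac1{n^2}\max_{S,T\subseteq[n]}\Bigl|\sum_{i\in S,\,j\in T}A_{ij}\Bigr|.
\]
If $|f|,|f'|\le1$, then $|\iint U(x,y)f(x)f'(y)|\le4\|U\|_\Box$. The cut distance $\delta_\Box(u,w)$ is the infimum of $\|u-w'\|_\Box$ over the measure-preserving rearrangements $w'$ of $w$. As in \cite{CGHJK}, the adjacency matrix $A_G$ of a graph has ones on the diagonal, and $w_G$ is the corresponding step function.

For independent uniform points $X_1,\dots,X_n\in[0,1]$, let $w[X]$ be the matrix with entries $w(X_i,X_j)$ off the diagonal and ones on it. The random graph $G(n,w)$ has these entries as link probabilities. We write $[t]_+=\max\{t,0\}$. The letters $C,c$ denote positive absolute constants which may change from line to line, and subscripts indicate dependence on a parameter.

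Let $\cF$ be a class of functions on points $x_1,\dots,x_n$, and let $\xi_1,\dots,\xi_n$ be independent uniform signs. Put
\[
\Rad(\cF)=\E\sup_{F\in\cF}\Bigl|\frac1n\sum_i\xi_iF(x_i)\Bigr|,
\]
and let $N(u)$ be the least size of a $u$-net of $\cF$ in the maximum norm on these points. We use the following standard facts \cite{LT,Wai}.
\begin{itemize}
\item[(F1)] (Symmetrization.) If the $x_i$ are random and independent, then the expectation of $\sup_F|\frac1n\sum_i(F(x_i)-\E F(x_i))|$ is at most $2\,\E\Rad(\cF)$.
\item[(F2)] (Contraction.) Taking convex hulls does not change $\Rad$, and replacing each $F$ by $[F]_+$ at most doubles it.
\item[(F3)] Suppose that all functions take values in $[-1,1]$. If there are at most $N$ of them, then $\Rad(\cF)\le\sqrt{2\log(2N)/n}$. In general, for $0<\alpha\le1$, Dudley's bound gives
\[
\Rad(\cF)\le C\alpha+Cn^{-1/2}\int_\alpha^1\sqrt{\log(2N(u))}\,du .
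\]
\end{itemize}

A class \emph{$\gamma$-shatters} the points $x_1,\dots,x_p$ if there are numbers $r_i$ such that every choice of signs $\xi_i$ admits a function $F$ in the class with $\xi_i(F(x_i)-r_i)\ge\gamma$ for all $i$. In that case $\Rad(\cF)\ge\gamma$ on these points.

\begin{theorem}[{\cite[Lemma 3.5]{ABCH}}]\label{thm:abch}
Let $0<u\le1$ and $p\ge1$. If a class of $[0,1]$-valued functions on $N$ points does not $(u/4)$-shatter more than $p$ points, then it has a $u$-net of size at most $\exp(Cp\log^2(2N/u))$.
\end{theorem}

\begin{theorem}[\cite{War}; see also \cite{BPR}]\label{thm:warren}
Any $s$ real polynomials of degree at most $e\ge1$ in $q$ variables realize at most $(Cse)^q$ sign vectors in $\{-1,0,1\}^s$. The complement of the zero set of one such polynomial has at most $(Ce)^q$ connected components.
\end{theorem}

\section{Spatial embeddings and the parameter $\Delta^*$}\label{sec:graphs}

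A \emph{latent space model} is a nonempty set $\cM$ of symmetric functions $K:\Sigma^2\to[0,1]$ on a nonempty set $\Sigma$. We have three examples in mind.
\begin{enumerate}
\item The \emph{Euclidean model} $\mathcal E_k$ has $\Sigma=\R^k$. It consists of the functions $g(|a-b|)$ with $g$ nonincreasing.
\item Let $\kappa$ be a symmetric semialgebraic function on $\Sigma^2$, where $\Sigma\subseteq\R^k$ is semialgebraic. The \emph{semialgebraic model} $\cM_\kappa$ consists of the functions $g(\kappa(a,b))$ with $g:\R\to[0,1]$ nonincreasing. This covers the $L_p$ metrics with $p$ rational or infinite, the spherical and hyperbolic metrics, and inner products.
\item The \emph{linear model} $\mathcal R$ has $\Sigma=[0,1]$. It consists of the diagonally increasing functions, that is, those with $K(a,c)\le\min\{K(a,b),K(b,c)\}$ whenever $a\le b\le c$.
\end{enumerate}

\begin{remark}
In \cite{CGHJK}, a link function $f$ on a convex region is only required to have convex sets $\{y:f(x,y)\ge t\}$ containing $x$. On the line this gives $\mathcal R$. In the plane it is no restriction at all. Place any graphon on the boundary of a disc, and set $f(x,y)=1$ if $x=y$ or if one of the points is interior. Every set that lies between the open and the closed disc is convex. This is why we require, in higher dimension, that the link probability is a function of a distance.
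\end{remark}

\begin{definition}
For a symmetric $n\times n$ matrix $A$, let
\[
\Delta^*_\cM(A)=\inf\bigl\{\|(A_{ij}-K(a_i,a_j))_{i,j}\|_\Box:\ K\in\cM,\ a_1,\dots,a_n\in\Sigma\bigr\}.
\]
For a graph $G$, let $\Delta^*_\cM(G)=\Delta^*_\cM(A_G)$. We write $\Delta_k^*$ when $\cM=\mathcal E_k$.
\end{definition}

This parameter depends only on the isomorphism type of $G$. Recall that $G$ is a \emph{$k$-dimensional geometric graph} if its vertices can be mapped to $\R^k$ so that two vertices are adjacent exactly when their images are at distance at most $1$.

\begin{proposition}\label{prop:closed}
The set $\mathcal C_n$ of matrices $(K(a_i,a_j))_{i,j\le n}$ with $K\in\mathcal E_k$ is compact. A graph $G$ is a $k$-dimensional geometric graph if and only if $\Delta_k^*(G)=0$.
\end{proposition}

\begin{proof}
The distances $|a_i-a_j|$ order the pairs $(i,j)$, with ties, in one of finitely many ways. For each order that occurs, the corresponding matrices are exactly those with entries in $[0,1]$ which are constant on ties and nonincreasing along the order. Thus $\mathcal C_n$ is a finite union of polytopes. Hence $\Delta_k^*(G)=0$ if and only if $A_G\in\mathcal C_n$. This holds exactly when, for some choice of points, all adjacent or equal vertices are strictly closer than all non-adjacent ones. Rescaling completes the proof.
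\end{proof}

\section{The parameter $\Delta$ on $\mathcal W_0$}\label{sec:graphons}

For a map $\phi:[0,1]\to\Sigma$, write $K^\phi(x,y)=K(\phi(x),\phi(y))$.

\begin{definition}
For $w\in\mathcal W_0$, let
\[
\Delta_\cM(w)=\inf\|w-K^\phi\|_\Box,
\]
where $K$ ranges over $\cM$ and $\phi$ over the measurable maps with finite range. We write $\Delta_k$ when $\cM=\mathcal E_k$.
\end{definition}

Allowing all $\phi$ for which $u=K^\phi$ is measurable gives the same value. Indeed, divide $[0,1]$ into $N$ equal intervals, and replace $\phi$ on each by its value at a random point of that interval. The expected $L^1$ error is at most $2\|u-u_N\|_1+1/N$, where $u_N$ averages $u$ over the $N^2$ squares, and this tends to zero. So the distribution of the positions is unrestricted. The functions $K^\phi$ are closed under rearrangement, and therefore
\begin{equation}\label{eq:lip}
|\Delta_\cM(u)-\Delta_\cM(w)|\le\delta_\Box(u,w).
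\end{equation}
By \cite[Theorem 6.4]{CGHJK} and \cite[Theorem 1.1]{GJ}, $\Delta_{\mathcal R}$ has the same zeros as the parameter $\tilde\Gamma$ of \cite{CGHJK}. The zeros of $\Delta_k$ are described in Corollary \ref{cor:zero}. The following example will give our lower bound.

\begin{lemma}\label{lem:example}
Let $I_1,I_2$ be the two halves of $[0,1]$, and let $0<\epsilon\le\frac12$. Let $w_\epsilon$ equal $\frac12-\epsilon$ on $I_1^2\cup I_2^2$ and $\frac12+\epsilon$ elsewhere. Then $\Delta_k(w_\epsilon)\ge c_k\epsilon$.
\end{lemma}

\begin{proof}
Let $u=K^\phi$ with $K\in\mathcal E_k$ and $\phi$ of finite range. Put $\delta=\|u-w_\epsilon\|_\Box$ and $v=[u-\frac12]_+$. Then $\int_{I_1\times I_2}v\ge\epsilon/4-\delta$, so we may assume that $v$ is not identically zero. For $t\ge0$, the set $V_t=\{v>t\}$ is empty or has the form $\{(x,y):|\phi(x)-\phi(y)|\le r_t\}$, where $r_t$ is nonincreasing in $t$.

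Partition $\R^k$ into cubes of diameter $r_0$, or into points if $r_0=0$. Let $U$ be the set of pairs which lie in the same half of $[0,1]$ and are mapped to the same cube. On $U$ we have $u-w_\epsilon\ge v$. Also, $U=\bigcup_iS_i\times S_i$ for disjoint sets $S_i$. Testing $u-w_\epsilon$ against a function that equals an independent random sign on each $S_i$ gives $\int_U(u-w_\epsilon)\le4\delta$.

Fix $t$ with $V_t\ne\emptyset$. Refine the cubes dyadically until their diameter lies in $(r_t/2,r_t]$, or use points if $r_t=0$. Each cube $Q$ is within distance $r_t$ of at most $C_k$ cubes. Let $\alpha_Q$ and $\beta_Q$ be the measures of the parts of $I_1$ and $I_2$ that are mapped to $Q$. Summing over nearby cubes $Q,Q'$, we obtain
\[
|V_t\cap(I_1\times I_2)|\le\sum_{Q,Q'}\alpha_Q\beta_{Q'}\le\frac{C_k}2\sum_Q(\alpha_Q^2+\beta_Q^2)\le\frac{C_k}2|V_t\cap U|.
\]
Integration over $t$ gives $\epsilon/4-\delta\le2C_k\delta$.
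\end{proof}

\section{Transferring embeddings between two measures}\label{sec:transfer}

In this section $\Omega$ is a finite set, $\Sigma$ is any nonempty set, and $\cD$ is a family of symmetric functions $D:(\Omega\times\Sigma)^2\to[-1,1]$. An \emph{embedding} of a measure $\lambda$ on $\Omega$ is a finitely supported measure $\nu$ on $\Omega\times\Sigma$ with first marginal $\lambda$. For finitely supported signed measures $\sigma,\tau$, put $D\sigma(z)=\int D(z,z')\,d\sigma(z')$ and $D(\sigma,\tau)=\int D\sigma\,d\tau$. Define
\[
\|D\|_\nu=\max\{|D(\sigma,\tau)|:\ 0\le\sigma\le\nu,\ 0\le\tau\le\nu\}.
\]
If $\nu=\frac1n\sum_i\delta_{z_i}$, this is the cut norm of the matrix $(D(z_i,z_j))$.

The case to keep in mind is that of a step function $w$, with set of steps $\Omega$ and step measures $\mu$, and
\begin{equation}\label{eq:DK}
D_K((x,a),(y,b))=w(x,y)-K(a,b)\qquad(K\in\cM).
\end{equation}
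Every map $\phi$ of finite range defines an embedding $\nu$ of $\mu$, every embedding arises in this way, and $\|w-K^\phi\|_\Box=\|D_K\|_\nu$.

\begin{definition}
For a measure $\lambda$ on $\Omega$, let $\cF(\lambda)$ be the class of functions
\begin{equation}\label{eq:F}
F(x)=\inf_{a\in\Sigma}\ \sum_tc_t\bigl[D(f_t\nu)(x,a)\bigr]_+ .
\end{equation}
Here $D\in\cD$, $\nu$ is an embedding of $\lambda$, $(c_t)$ is a finite probability vector, and the $f_t$ are functions on $\Omega\times\Sigma$ with $|f_t|\le1$. Let $R_n(\cD)$ be the supremum of $\Rad(\cF(\lambda))$ over all probability measures $\lambda$ and all points $x_1,\dots,x_n\in\Omega$.
\end{definition}

Note that $\cF(\lambda)$ contains zero, that it grows with $\lambda$, and that $\cF(s\lambda)=s\cF(\lambda)$ for $s>0$.

\begin{lemma}\label{lem:transfer}
Let $\lambda,\lambda'$ be probability measures on $\Omega$, and let
\[
\gamma=\sup_{F\in\cF(\lambda+\lambda')}\int F\,d(\lambda'-\lambda).
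\]
For every $D\in\cD$ and every embedding $\nu$ of $\lambda$, the infimum of $\|D\|_{\nu'}$ over the embeddings $\nu'$ of $\lambda'$ is at most $\|D\|_\nu+2\gamma$.
\end{lemma}

\begin{proof}
Fix $\eta>0$. Let $\omega$ be a finitely supported measure on $\Omega\times\Sigma$ whose first marginal is at most $\lambda+\lambda'$. For each of the finitely many functions $f:\operatorname{supp}\omega\to\{-1,0,1\}$, put $h_f=[D(f\omega)]_+$. We claim that some embedding $\beta$ of $\lambda'$ satisfies
\begin{equation}\label{eq:batch}
\int h_f\,d\beta\le\int h_f\,d\nu+\gamma+\eta\qquad\text{for all }f.
\end{equation}
Suppose not. As $\beta$ varies, the vectors $(\int h_f\,d(\beta-\nu))_f$ form a convex set, which is disjoint from the orthant where all coordinates are at most $\gamma+\eta$. By separation, there is a convex combination $H$ of the $h_f$ such that $\int H\,d(\beta-\nu)\ge\gamma+\eta$ for every $\beta$. The function $F(x)=\inf_aH(x,a)$ belongs to $\cF(\lambda+\lambda')$. Moreover,
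\[
\inf_\beta\int H\,d\beta=\int F\,d\lambda'\qquad\text{and}\qquad\int H\,d\nu\ge\int F\,d\lambda .
\]
Thus $\int F\,d(\lambda'-\lambda)\ge\gamma+\eta$, a contradiction.

Next, let $s>0$, and let $\pi$ be any finitely supported probability measure. The measures between $0$ and $\omega+s\pi$ are exactly the sums $\sigma+s\sigma'$ with $0\le\sigma\le\omega$ and $0\le\sigma'\le\pi$. Expand $D(\sigma+s\sigma',\tau+s\tau')$, discard the term $s^2D(\sigma',\tau')$, and maximize over $\sigma'$ and $\tau'$. This shows that $\|D\|_{\omega+s\pi}$ is within $s^2$ of
\[
\max_{\theta=\pm1}\ \max_{0\le\sigma,\tau\le\omega}\Bigl\{\theta D(\sigma,\tau)+s\int\bigl([\theta D\sigma]_++[\theta D\tau]_+\bigr)\,d\pi\Bigr\}.
\]
The expression in braces is convex in $\sigma$ and in $\tau$ separately. So we may take $\sigma$ and $\tau$ to be restrictions of $\omega$ to subsets, and then both integrands are of the form $h_f$. Comparing $\pi=\beta$ with $\pi=\nu$, we obtain from \eqref{eq:batch} that
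\begin{equation}\label{eq:step}
\|D\|_{\omega+s\beta}\le\|D\|_{\omega+s\nu}+2s(\gamma+\eta)+2s^2.
\end{equation}

Now take $s=1/T$ for a positive integer $T$. For $t=1,\dots,T$ in turn, let $\beta_t$ be given by \eqref{eq:batch} for
\[
\omega=s(\beta_1+\dots+\beta_{t-1})+s(T-t)\nu .
\]
Then $\nu'=s(\beta_1+\dots+\beta_T)$ is an embedding of $\lambda'$. The inequalities \eqref{eq:step} telescope to $\|D\|_{\nu'}\le\|D\|_\nu+2\gamma+2\eta+2/T$. Let $\eta\to0$ and $T\to\infty$.
\end{proof}

We will apply this lemma to a measure and its empirical measure. The class of functions then depends on the sample, but it does so in a way that permits symmetrization.

\begin{lemma}\label{lem:symm}
Let $X_1,\dots,X_n$ be independent random elements of $\Omega$. Let $\mu$ be the average of their distributions, and let $\hat\mu=\frac1n\sum_i\delta_{X_i}$. Then
\[
\E\sup_{F\in\cF(\mu+\hat\mu)}\Bigl|\int F\,d(\mu-\hat\mu)\Bigr|\le6R_n(\cD).
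\]
\end{lemma}

\begin{proof}
Let $(X_i')$ be an independent copy of the sample, with empirical measure $\hat\mu'$, and put $\lambda=\mu+\hat\mu+\hat\mu'$. By Jensen's inequality and the inclusion $\cF(\mu+\hat\mu)\subseteq\cF(\lambda)$, the left-hand side is at most
\[
\E\sup_{F\in\cF(\lambda)}\Bigl|\frac1n\sum_i\bigl(F(X_i')-F(X_i)\bigr)\Bigr|.
\]
Exchanging $X_i$ and $X_i'$ changes neither $\lambda$ nor the joint distribution. So we may multiply the $i$-th term by $\xi_i$. Since $\lambda$ has mass $3$, each of the two resulting sums contributes at most $3R_n(\cD)$.
\end{proof}

\begin{lemma}\label{lem:onelabel}
Let $D$ be a symmetric $[-1,1]$-valued function on pairs from a finite set. Let $Z_1,\dots,Z_n$ be independent random elements of this set, and let $\nu$ be the average of their distributions. Then $\E\|(D(Z_i,Z_j))\|_\Box\le\|D\|_\nu+24/\sqrt n$.
\end{lemma}

\begin{proof}
Take the given set as $\Omega$, let $\Sigma$ be a single point, and let $\cD=\{D\}$. By (F2),
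\[
\Rad(\cF(\lambda))\le2\int\E\Bigl|\frac1n\sum_i\xi_iD(x_i,y)\Bigr|\,d\lambda(y)\le\frac2{\sqrt n}
\]
for every probability measure $\lambda$. Now apply Lemmas \ref{lem:transfer} and \ref{lem:symm}.
\end{proof}

A first consequence is the analogue, for any latent space, of the convergence theorem of \cite{CGHJK}.

\begin{corollary}\label{cor:conv}
For every model $\cM$ and every graph $G$ with $n$ vertices,
\[
\Delta_\cM(w_G)\le\Delta^*_\cM(G)\le\Delta_\cM(w_G)+24/\sqrt n .
\]
In particular, if $G_n\to w$ and $|V(G_n)|\to\infty$, then $\Delta^*_\cM(G_n)\to\Delta_\cM(w)$.
\end{corollary}

\begin{proof}
The first inequality holds by definition. For the second, take $K\in\cM$ and an embedding $\nu$ of the uniform measure on $V(G)$. Draw the position $a_i$ of each vertex $i$ independently from $\nu$ conditioned on $i$, and apply Lemma \ref{lem:onelabel} to $Z_i=(i,a_i)$ and $D_K$. The last statement follows from \eqref{eq:lip}.
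\end{proof}

\section{The complexity of a latent space}\label{sec:complexity}

For $K\in\cM$ and $b=(b_1,\dots,b_m)\in\Sigma^m$, define the \emph{profile set}
\[
P_K(b)=\{(K(a,b_1),\dots,K(a,b_m)):a\in\Sigma\}.
\]
We measure distances in $\R^m$ by the norm $\frac1m\sum_j|v_j|$. Two sets are \emph{close} if every vector in either set is within $m^{-1/2}$ of a vector in the other.

\begin{definition}
Let $1\le d\le d'$. A model has \emph{complexity} $(d,d')$ if for every $m\ge1$ there is a list $\mathcal L_m$ of at most $(2m)^{d'm}$ subsets of $[0,1]^m$, each with at most $(2m)^d$ elements, such that every profile set $P_K(b)$ is close to a member of $\mathcal L_m$.
\end{definition}

Thus $d$ controls the number of ways in which a new point can relate to $m$ given points, and $d'$ controls the number of configurations of the given points.

\begin{proposition}\label{prop:complexity}
The model $\mathcal E_k$ has complexity $(Ck,Ck^2)$. Every semialgebraic model $\cM_\kappa$ has complexity $(C_\kappa,C_\kappa)$. The model $\mathcal R$ has complexity $(C,C)$.
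\end{proposition}

We begin with a reduction for the first two statements. For $\mathcal E_k$, take $\kappa(a,b)=|a-b|^2$. Let $L=\lceil\sqrt m\,\rceil\le m$. Rounding $g$ down to a multiple of $1/L$ gives the function $\frac1L\sum_{l=1}^L\mathbf 1[g\ge l/L]$, and changes each profile by at most $m^{-1/2}$. Each set $\{g\ge l/L\}$ is of one of the four types $\emptyset$, $\R$, $(-\infty,r_l)$ and $(-\infty,r_l]$. For $y=(b_1,\dots,b_m,r_1,\dots,r_L)$, let
\[
S(y)=\bigl\{\bigl(\sgn(\kappa(a,b_j)-r_l)\bigr)_{j,l}:a\in\Sigma\bigr\}\subseteq\{-1,0,1\}^s,\qquad s=mL\le m^2.
\]
The rounded profile set is determined by $S(y)$ and the $L$ types. It therefore suffices to bound the size of $S(y)$, and the number of different sets $S(y)$. Note that $y$ has at most $(k+1)m$ real coordinates.

\begin{proof}[Proof for $\mathcal E_k$]
Let $q_1,\dots,q_s$ be the polynomials $|a-b_j|^2-r_l$ in the variable $a$. Theorem \ref{thm:warren} gives $|S(y)|\le(2m)^{Ck}$. Let $y^1,\dots,y^N$ give different sets $S(y^t)$. We must show that $N\le(2m)^{Ck^2m}$.

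Choose $R\ge1$ and $\epsilon>0$ so that every $\tau\in S(y^t)$, for every $t$, is realized by a point $a$ with $|a|<R$ and $|q_i(a)|>\epsilon$ whenever $\tau_i\neq0$. For $\tau\in\{-1,0,1\}^s$ and $\delta>0$, consider the system
\[
R^2-|a|^2\ge0,\qquad\tau_iq_i-\epsilon\ge0\ \ (\tau_i\ne0),\qquad\delta\pm q_i\ge0\ \ (\tau_i=0).\tag{$*_\tau$}
\]
By compactness, for small $\delta$ the following holds at every $y^t$: the system $(*_\tau)$ has a strict solution if $\tau\in S(y^t)$, and has no solution otherwise.

These systems involve $4s+1$ polynomials $p_i$ in total. Each has the form $\alpha|a|^2-2\langle\beta,a\rangle+\gamma$, with a coefficient vector $v_i=(\alpha,\beta,\gamma)\in\R^{k+2}$ of degree at most two in $y$. Consider the bilinear form
\[
B(v,v')=\langle\beta,\beta'\rangle-\tfrac12(\alpha\gamma'+\alpha'\gamma).
\]
At a common zero of $p_i$ and $p_j$, direct substitution gives
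\begin{equation}\label{eq:gram}
\langle\nabla p_i,\nabla p_j\rangle=4B(v_i,v_j).
\end{equation}

Add to each $v_i$ a small vector which does not depend on $y$. The first inequality of $(*_\tau)$ still confines $a$ to the ball of radius $2R$, so by compactness the dichotomy above persists. Let $\Pi(y)$ be the product of the determinants $\det(B(v_i,v_j))_{i,j\in I}$ over all nonempty index sets $I$ of size at most $k+1$. The form $B$ is positive definite on the $(k+1)$-dimensional subspace $\gamma=-\alpha$. Hence, at each $y^t$, each determinant is a nonzero polynomial in the added vectors. We can thus choose these vectors so that $\Pi(y^t)\ne0$ for all $t$.

Suppose that $\Pi(y)\ne0$. By \eqref{eq:gram}, at any point $a$ at most $k$ of the $p_i$ vanish, and their gradients are linearly independent. So any solution of $(*_\tau)$ can be moved to a strict solution. It follows that, within $\{\Pi\ne0\}$, the set of $y$ for which $(*_\tau)$ is solvable is open. It is also closed, since the solutions are bounded. Thus the points $y^t$ lie in different components of $\{\Pi\ne0\}$. The degree of $\Pi$ is at most $4(k+1)(4s+2)^{k+1}\le(2m)^{Ck}$, and Theorem \ref{thm:warren} gives the required bound.
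\end{proof}

For general $\kappa$ we use a form of cylindrical decomposition (see \cite{BPR}).

\begin{lemma}\label{lem:cad}
Let $\chi(a,c)$ be a semialgebraic function on $\R^k\times\R^p$ with finitely many values. There are an integer $t$ and finitely many semialgebraic maps $f_i:(\R^p)^t\to\R^k$ with the following property. For all $c_1,\dots,c_s$ and all $a$, some point $\tilde a=f_i(c_{j_1},\dots,c_{j_t})$ satisfies $\chi(\tilde a,c_j)=\chi(a,c_j)$ for every $j$.
\end{lemma}

\begin{proof}
We use induction on $k$, the case $k=0$ being trivial. Write $a=(a',u)$ with $u\in\R$. The discontinuities of $u\mapsto\chi((a',u),c)$ are among the values of a finite nonempty set of semialgebraic functions $e(a',c)$. Let $h_i(a',c,c')$ list the functions $e(a',c)$, $e(a',c)\pm1$ and $\frac12(e(a',c)+e'(a',c'))$, where $e,e'$ belong to this set. Given $a$, we can replace $u$ by some $h_i(a',c_j,c_{j'})$ without changing any of the values $\chi(a,c_1),\dots,\chi(a,c_s)$.

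Now apply the induction hypothesis to
\[
\chi'(a',(c,c',c''))=\bigl(\chi((a',h_i(a',c,c')),c'')\bigr)_i
\]
and to all triples from $c_1,\dots,c_s$. If $\tilde a'$ is the resulting point, then $(\tilde a',h_i(\tilde a',c_j,c_{j'}))$ has the required property.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:complexity} for $\cM_\kappa$]
Let $\chi(a,(b,r))=\sgn(\kappa(a,b)-r)$, with a fourth value if $a$ or $b$ is outside $\Sigma$. Apply Lemma \ref{lem:cad} to the $s$ pairs $(b_j,r_l)$. Then $|S(y)|\le C_\kappa s^t$, and $S(y)$ is determined by the values $\chi(f_i(c_{j_1},\dots,c_{j_t}),c_j)$. By the Tarski--Seidenberg theorem, these values are determined by the signs of at most $C_\kappa s^{t+1}$ polynomials in $y$ of degree at most $C_\kappa$. By Theorem \ref{thm:warren}, there are at most $(2m)^{C_\kappa m}$ sets $S(y)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:complexity} for $\mathcal R$]
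At the cost of a factor $m!$ in the size of the list, assume that $b_1\le\dots\le b_m$. Let $L=\lceil3\sqrt m\,\rceil$. For $1\le l\le L$, put
\begin{align*}
p_l(a)&=|\{j:b_j\le a,\ K(a,b_j)<l/L\}|,\\
q_l(a)&=m-|\{j:b_j>a,\ K(a,b_j)<l/L\}|.
\end{align*}
Since $K$ is diagonally increasing, these functions are nondecreasing in $a$, and $K(a,b_j)\ge l/L$ exactly when $p_l(a)<j\le q_l(a)$. Round them down to multiples of $\lceil m/L\rceil$. The vector $(\frac1L\sum_l\mathbf 1[p_l(a)<j\le q_l(a)])_j$, formed with the rounded values, is within $3/L$ of the profile of $a$. As $a$ varies, the rounded values describe a chain in the product order on $\{0,\dots,L\}^{2L}$. Such a chain has at most $2L^2+1$ elements. It is a subset of a maximal chain, so there are at most $2^{2L^2+1}(2L)^{2L^2}\le(2m)^{Cm}$ chains.
\end{proof}

\section{Recognition from a sample}\label{sec:main}

It remains to bound $R_n(\cD)$ in terms of the complexity. To cover the edit distance at the same time, let $\ell(s,t)$ denote either $s-t$ or $|s-t|$. Define $\Delta^\ell_\cM$ and $\Delta^{\ell*}_\cM$ by replacing the differences in the definitions of $\Delta_\cM$ and $\Delta^*_\cM$ by $\ell$, and do the same in \eqref{eq:DK}. The cut norm of a nonnegative function is its integral, so the second choice of $\ell$ gives $L^1$ distances. For $n\ge2$ and a model of complexity $(d,d')$, put
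\[
\varepsilon_n=\frac{\sqrt{dd'}\,\log^2(2n)}{\sqrt n}.
\]

\begin{lemma}\label{lem:entropy}
Let $\Omega$ be finite, let $w:\Omega^2\to[0,1]$ be symmetric, and let $\cD=\{D_K:K\in\cM\}$. Then $R_n(\cD)\le C\varepsilon_n$.
\end{lemma}

\begin{proof}
Fix a probability measure $\lambda$ and points $x_1,\dots,x_n$. Distances between functions on $\Omega$ will be taken in the maximum norm on these points. Put $h=d\log(2n)$ and $h'=d'\log(2n)$. Fix an integer $m$ with $h\le m\le n$, and let $u=\sqrt{h/m}$.

Let $\mathcal Z$ be the convex hull of the functions $v\mapsto[\frac1m\sum_jv_jf_j]_+$ on $[-1,1]^m$, where $f\in[-1,1]^m$. Its members take values in $[0,1]$ and are $1$-Lipschitz for the norm of Section \ref{sec:complexity}. For $Y\in\Omega^m$ and $P\in\mathcal L_m$, let
\[
P_Y(x)=\{(\ell(w(x,Y_j),p_j))_{j\le m}:p\in P\}.
\]
The set $V=\bigcup_{i\le n}P_Y(x_i)$ satisfies $2|V|\le2ne^h\le e^{2h}$. Call $Y$ \emph{good} for a function $F\in\cF(\lambda)$ if $F$ is within $13u$ of some function
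\begin{equation}\label{eq:approx}
x\mapsto\min_{v\in P_Y(x)}\Psi(v),\qquad P\in\mathcal L_m,\ \Psi\in\mathcal Z .
\end{equation}

\emph{Step 1: for each $F$, a random $Y$ with distribution $\lambda^m$ is good with probability at least $\frac12$.} Write $F$ as in \eqref{eq:F}, with $D=D_K$. Draw $Z_j=(Y_j,b_j)$, $j\le m$, independently from $\nu$. Put
\[
v(x,a)=(D((x,a),Z_j))_{j\le m},\qquad\Psi(v)=\sum_tc_t\Bigl[\frac1m\sum_jv_jf_t(Z_j)\Bigr]_+ .
\]
Choose $P\in\mathcal L_m$ close to $P_K(b)$. Then $\{v(x,a):a\in\Sigma\}$ is close to $P_Y(x)$ for every $x$. In particular, all the vectors $v(x_i,a)$ are within $m^{-1/2}$ of $V$. By (F1) and (F3), for each $t$,
\[
\E\sup_{i,a}\Bigl|\frac1m\sum_jv_j(x_i,a)f_t(Z_j)-D(f_t\nu)(x_i,a)\Bigr|\le2\bigl(m^{-1/2}+2u\bigr)\le6u .
\]
Averaging over $t$ shows that the expected distance from $F$ to $\inf_a\Psi(v(\cdot,a))$ is at most $6u$. With probability at least $\frac12$, it is at most $12u$. Passing to $P_Y(x)$ adds at most $m^{-1/2}\le u$.

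\emph{Step 2: for each $Y$, the functions \eqref{eq:approx} have a $u$-net of size at most $e^{Ch'm}$.} On any $p$ vectors $v^1,\dots,v^p\in[-1,1]^m$, (F2) gives
\[
\Rad(\mathcal Z)\le\frac2m\sum_j\E\Bigl|\frac1p\sum_i\xi_iv^i_j\Bigr|\le\frac2{\sqrt p}.
\]
So $\mathcal Z$ does not $(u/4)$-shatter more than $64m/h$ points. Fix $P$, and note that $\log(2|V|/u)\le3h$. By Theorem \ref{thm:abch}, the restriction of $\mathcal Z$ to $V$ has a $u$-net of size at most $e^{Chm}$. Taking minima over the sets $P_Y(x_i)$ does not increase distances. There are at most $e^{h'm}$ choices of $P$, and $h\le h'$, so the claim follows.

\emph{Step 3.} Consider a finite subfamily of $\cF(\lambda)$ whose members are pairwise more than $28u$ apart. By Step 1, a single $Y$ is good for at least half of them. Each of these is within $14u$ of a point of the net from Step 2, and no two are this near to the same point. Hence $N(28\sqrt{h/m})\le2e^{Ch'm}$.

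Let $\alpha=28\sqrt{h/n}$. If $\alpha>1$, the lemma is trivial. Otherwise, for $\alpha\le r\le1$, take $m=\lceil28^2h/r^2\rceil$. This gives $\log(2N(r))\le Chh'/r^2$. By (F3),
\[
\Rad(\cF(\lambda))\le C\alpha+C\sqrt{hh'/n}\,\log(1/\alpha)\le C\varepsilon_n.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:weighted}
For both choices of $\ell$ and every $w\in\mathcal W_0$,
\[
\E\,\bigl|\Delta^{\ell*}_\cM(w[X])-\Delta^\ell_\cM(w)\bigr|\le C\varepsilon_n .
\]
\end{proposition}

\begin{proof}
Replacing $w$ by $w'$ changes each of the two terms by at most $\|w-w'\|_1$ in expectation. So we may assume that $w$ is a step function, with steps $\Omega$ and measures $\mu$, and regard the $X_i$ as elements of $\Omega$. At a cost of $1/n$, we replace the diagonal entries of $w[X]$ by $w(X_i,X_i)$. Let $W=\Delta^{\ell*}_\cM(w[X])-\Delta^\ell_\cM(w)$.

Take $K\in\cM$ and an embedding $\nu$ of $\mu$, and draw pairs $(X_i,a_i)$ independently from $\nu$. Lemma \ref{lem:onelabel} gives $\E\Delta^{\ell*}_\cM(w[X])\le\|D_K\|_\nu+24/\sqrt n$. Thus $\E W\le24/\sqrt n$.

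Conversely, any positions $a_1,\dots,a_n$ for the sample give an embedding $\frac1n\sum_i\delta_{(X_i,a_i)}$ of $\hat\mu$. Lemma \ref{lem:transfer}, with $\lambda=\hat\mu$ and $\lambda'=\mu$, shows that
\[
-W\le2\sup_{F\in\cF(\mu+\hat\mu)}\int F\,d(\mu-\hat\mu).
\]
By Lemmas \ref{lem:symm} and \ref{lem:entropy}, $\E[-W]_+\le C\varepsilon_n$. Finally, $|W|=W+2[-W]_+$.
\end{proof}

We can now prove the main result. The factor $\rho$ allows for sparse graphs.

\begin{theorem}\label{thm:main}
Let $\cM$ have complexity $(d,d')$, let $w\in\mathcal W_0$, and let $n\ge2$ and $1/n\le\rho\le1$. If $G=G(n,\rho w)$, then
\[
\E\,\bigl|\Delta^*_\cM(\rho^{-1}A_G)-\Delta_\cM(w)\bigr|\le\frac C{\sqrt{\rho n}}+\frac{C\sqrt{dd'}\,\log^2(2n)}{\sqrt n}.
\]
The factor $\sqrt{dd'}$ can be taken to be $Ck^{3/2}$ for $\mathcal E_k$, a constant $C_\kappa$ for $\cM_\kappa$, and an absolute constant for $\mathcal R$.
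\end{theorem}

\begin{proof}
Condition on $X$. For $S,T\subseteq[n]$, the sum of the off-diagonal entries of $A_G-\rho w[X]$ over $S\times T$ is a sum of independent centred variables. They are bounded by $2$ and have total variance at most $2\rho n^2$. Bernstein's inequality and a union bound over the $4^n$ pairs $S,T$ show that the largest absolute value of such a sum has expectation at most $C(\sqrt{\rho n^3}+n)$. The diagonal contributes at most $n$. Hence
\[
\E\|\rho^{-1}A_G-w[X]\|_\Box\le C/\sqrt{\rho n}.
\]
Since $\Delta^*_\cM$ is $1$-Lipschitz in the cut norm, the theorem follows from Propositions \ref{prop:weighted} and \ref{prop:complexity}.
\end{proof}

By Markov's inequality, $\Delta^*_\cM(\rho^{-1}A_G)$ determines $\Delta_\cM(w)$, with probability at least $0.99$, up to a constant multiple of this bound.

Our first application is to a fixed graph $G$. Let $\ed_k(G)$ be the least fraction of the entries of $A_G$ that must be changed to obtain a $k$-dimensional geometric graph. Observe that $G(n,w_G)$ is the graph induced on $n$ independent uniform vertices of $G$, where repeated vertices are treated as adjacent copies.

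\begin{corollary}\label{cor:edit}
Let $G$ be any graph with at least $n\ge2$ vertices, and let $H=G(n,w_G)$. Then
\[
\E\,|\Delta_k^*(H)-\Delta_k^*(G)|+\E\,|\ed_k(H)-\ed_k(G)|\le C\,\frac{k^{3/2}\log^2(2n)}{\sqrt n}.
\]
In particular, both parameters can be estimated within $\epsilon\le\frac12$ from a sample of $O(k^3\epsilon^{-2}\log^4(k/\epsilon))$ vertices.
\end{corollary}

\begin{proof}
For $\Delta_k^*$, combine Theorem \ref{thm:main} with Corollary \ref{cor:conv}. For $\ed_k$, let $\ell(s,t)=|s-t|$, and let $\cM\subseteq\mathcal E_k$ consist of the single function $\mathbf 1[|a-b|\le1]$. Then $\Delta^{\ell*}_\cM$ equals $\ed_k$ on graphs. Also $\Delta^\ell_\cM(w_G)=\ed_k(G)$. Indeed, given $\phi$, place each vertex at the value of $\phi$ at a random point of its interval. This preserves the expected cost off the diagonal, and the diagonal then costs nothing. Since $A_H=w_G[X]$, Proposition \ref{prop:weighted} applies.
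\end{proof}

Our second application describes the graph limits that are recognized as spatial. The compactness argument in the proof follows ideas of \cite{LS}.

\begin{corollary}\label{cor:zero}
We have $\Delta_k(w)=0$ if and only if, for every $n$ and almost every $(x_1,\dots,x_n)$, there are points $a_i\in\R^k$ and a nonincreasing $g$ such that $w(x_i,x_j)=g(|a_i-a_j|)$ for all $i\ne j$.
\end{corollary}

\begin{proof}
If the condition holds, then $\Delta_k^*(w[X])\le1/n$ almost surely, and Proposition \ref{prop:weighted} gives $\Delta_k(w)=0$.

For the converse, let $u=K^\phi$ with $K\in\mathcal E_k$, and let $0<\epsilon<1$. Take a maximal family of rows $u(x,\cdot)$ that are pairwise more than $\epsilon$ apart in $L^1$, and let $N$ be its size. By Hoeffding's inequality, there are $m=\lceil C\epsilon^{-2}\log(2N)\rceil$ points on which these rows are pairwise more than $\epsilon/2>2m^{-1/2}$ apart on average. Proposition \ref{prop:complexity} gives $N\le(2m)^{Ck}$, so $N$ is at most a constant $N_0=N_0(k,\epsilon)$. Partition $[0,1]$ according to a nearest row in the family. Averaging $u$ over the products of the parts of any refinement of this partition changes it by at most $4\epsilon$ in $L^1$. Using the common refinement for two such functions $u,u'$, we obtain
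\[
\|u-u'\|_1\le8\epsilon+N_0^4\|u-u'\|_\Box .
\]
So if functions $u_i$ of this form converge to $w$ in cut norm, then they converge in $L^1$, and a subsequence converges almost everywhere. The condition now follows from the compactness of $\mathcal C_n$ in Proposition \ref{prop:closed}.
\end{proof}

We turn to lower bounds. The first uses the usual second moment calculation for a block model, as in \cite{MNS}.

\begin{proposition}\label{prop:lower}
Let $k\ge1$ and $1/n\le\rho\le1$. There are graphons $w,w'$ with $\Delta_k(w)=0$ and $\Delta_k(w')\ge c_k/\sqrt{\rho n}$ such that $G(n,\rho w)$ and $G(n,\rho w')$ are within total variation distance $1/5$.
\end{proposition}

\begin{proof}
Take $w=\frac12$ and $w'=w_\epsilon$ from Lemma \ref{lem:example}, with $\epsilon=1/(4\sqrt{\rho n})$. Put $p=\rho/2$ and $\zeta=4\epsilon^2p/(1-p)\le1/(4n)$. The likelihood ratio is
\[
\Lambda=\E_\xi\prod_{i<j}\Bigl(1-2\epsilon\,\xi_i\xi_j\,\frac{(A_G)_{ij}-p}{1-p}\Bigr).
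\]
Under $w$, with $Z$ a standard Gaussian variable,
\[
\E\Lambda^2=\E_\xi\prod_{i<j}(1+\zeta\xi_i\xi_j)\le\E_\xi\,e^{\zeta(\sum_i\xi_i)^2/2}=\E\cosh^n(\sqrt\zeta Z)\le(1-\zeta n)^{-1/2}\le\frac2{\sqrt3}.
\]
The total variation distance is at most $\frac12\sqrt{\E\Lambda^2-1}<\frac15$.
\end{proof}

For $\rho\le\log^{-4}(2n)$, this matches Theorem \ref{thm:main} up to a factor depending only on $k$. The second lower bound shows that Theorem \ref{thm:main} cannot be obtained by first estimating the graphon in cut distance. Compare \cite{KV} for step functions.

\begin{proposition}\label{prop:curse}
Let $k\ge2$. For every estimator $\hat w$ based on $G(n,w)$, there is a graphon $w$ with $\Delta_k(w)=0$ such that $\delta_\Box(\hat w,w)\ge ck^{-2}n^{-4/(k-1)}$ with probability at least $3/8$.
\end{proposition}

\begin{proof}
On the unit sphere of $\R^k$, let $K(a,b)=1-|a-b|^2/4=(1+\langle a,b\rangle)/2$. Let $w=K^\phi$, where $\phi$ is uniformly distributed on the sphere. Let $w'$ be the step function given by $K$ and $N=2n^2$ independent uniform points of equal weight. Both graphons have $\Delta_k=0$. A sample of size $n$ from $w'$ repeats a step with probability less than $1/4$. So, after averaging over $w'$, the two random graphs are within total variation distance $1/4$. It remains to show that $\|w-u\|_\Box\ge ck^{-2}n^{-4/(k-1)}$ for every function $u$ with at most $N$ steps.

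Let $\bar\phi$ be the average of $\phi$ on each step, and let $e=\phi-\bar\phi$. Since $e$ has mean zero on every step, and $\int w(x,y)\phi_i(y)\,dy=\phi_i(x)/(2k)$, we have
\[
\frac1{2k}\int|e|^2=\sum_{i=1}^k\iint(w-u)(x,y)\,e_i(x)\phi_i(y)\le8k\,\|w-u\|_\Box .
\]
A ball of radius $r\le\frac12$ contains at most a fraction $(2r)^{k-1}$ of the sphere. Choose $r$ with $N(2r)^{k-1}=\frac12$. Then $|e|\ge r$ on a set of measure at least $\frac12$, so $\int|e|^2\ge r^2/2\ge c\,n^{-4/(k-1)}$.
\end{proof}

Two quantitative questions remain. We do not know the optimal dependence on $k$ in Theorem \ref{thm:main}. For dense graphs, there is also a logarithmic gap between the upper and lower bounds. We expect that the lower bound gives the correct order.

\begin{conjecture}
For every $k$ there is a constant $C_k$ such that, for all $w\in\mathcal W_0$ and all $n$,
\[
\E\,|\Delta_k^*(G(n,w))-\Delta_k(w)|\le C_k/\sqrt n .
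\]
\end{conjecture}

\end{document}
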